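\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Algebraic independence over elliptic function fields]{A direct proof of algebraic independence for difference equations over elliptic function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be Laurent series which satisfy linear difference equations with elliptic coefficients, the first for $z\mapsto qz$ and the second for $z\mapsto pz$. For coprime integers $p,q\ge2$, de Shalit proved that $f$ and $g$ are algebraically independent over the elliptic functions, unless one of them is a polynomial in $z$, $z^{-1}$ and the Weierstrass zeta function with elliptic coefficients. We give a short proof. It uses neither Picard-Vessiot theory, nor the structure theorem for elliptic $(p,q)$-difference modules, nor Atiyah's classification of vector bundles. It also shows that $p$ and $q$ need only be multiplicatively independent.
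\end{abstract}

\keywords{Difference equations, elliptic functions, algebraic independence}
\subjclass[2020]{12H10, 14H52, 39A13}
\maketitle

\section{Introduction}

\subsection{Background: rational coefficients}

Let $K\subset F$ be fields, and let $\phi$ and $\psi$ be commuting automorphisms of $F$ which restrict to automorphisms of $K$. We write $S_{\phi}(F/K)$ for the set of solutions in $F$ of non-trivial linear homogeneous $\phi$-difference equations over $K$. These are the elements $u$ for which $u,\phi(u),\phi^{2}(u),\dots$ span a finite dimensional $K$-vector space. We write $AS_{\psi}(F/K)$ for the set of $u\in F$ such that
\[
\psi^{n}(u)\in K(u,\psi(u),\dots,\psi^{n-1}(u))
\]
for some $n\ge0$. It contains $S_{\psi}(F/K)$.

Suppose that $K$ consists of rational functions, $F$ of formal series, and that $\phi,\psi$ are two independent shifts, dilations or Mahler operators. Then $S_{\phi}(F/K)\cap S_{\psi}(F/K)=K$. Sch\"afke and Singer \cite{Sch-Si} gave a uniform proof of this fact, after work of B\'ezivin and Boutabaa \cite{Bez-Bou} and of Adamczewski and Bell \cite{Ad-Be}. Adamczewski, Dreyfus, Hardouin and Wibmer \cite{A-D-H-W} combined it with parametrized Picard-Vessiot theory to prove much more: an element of $S_{\phi}(F/K)$ and an element of $S_{\psi}(F/K)$ are algebraically independent over $K$ when neither lies in $K$.

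\subsection{Background: elliptic coefficients}

The following notation is kept for the rest of the paper. We fix a lattice $\Lambda_{0}\subset\CC$, and all other lattices in $\CC$ are sublattices of it. The field of $\Lambda$-periodic meromorphic functions is $K_{\Lambda}$, and
\[
K=\bigcup_{\Lambda\subset\Lambda_{0}}K_{\Lambda}\subset F=\CC((z)).
\]
Two integers $p,q\ge2$ define automorphisms of $K$ and of $F$ by
\[
\phi u(z)=u(qz),\qquad\psi u(z)=u(pz).
\]
If $\zeta$ is the Weierstrass zeta function of $\Lambda_{0}$, we put
\[
S=K[z,z^{-1},\zeta]\subset F.
\]
The zeta function of any sublattice gives the same ring. Since $\zeta(qz)-q\zeta(z)$ and $\zeta(pz)-p\zeta(z)$ are elliptic, $S$ is contained in both $S_{\phi}(F/K)$ and $S_{\psi}(F/K)$.

For coprime $p$ and $q$, de Shalit \cite{dS1,dS2} determined the structure of the $K$-vector spaces of finite dimension with commuting semilinear actions of $\phi$ and $\psi$, and deduced that
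\begin{equation}
S_{\phi}(F/K)\cap S_{\psi}(F/K)=S.\label{eq:intersection}
\end{equation}
In \cite{dS3} he went on to prove the elliptic counterpart of the theorem of \cite{A-D-H-W}, again for coprime $p$ and $q$. These papers leave open whether multiplicative independence is enough.

\subsection{The main results}

For $(p,q)=1$, the next two statements are Theorems 4 and 5 of \cite{dS3}.

\begin{thm}\label{thm:A}
Let $p,q\ge2$ be multiplicatively independent integers. If $f\in S_{\phi}(F/K)$ and $g\in AS_{\psi}(F/K)$ both lie outside $S$, then they are algebraically independent over $K$.
\end{thm}

\begin{thm}\label{thm:B}
Let $p,q\ge2$ be multiplicatively independent integers, and $f\in S_{\phi}(F/K)$. If the series $f,\psi(f),\psi^{2}(f),\dots$ are algebraically dependent over $K$, then $f\in S$.
\end{thm}

The only earlier proof known to us is that of \cite{dS3}. It starts from (\ref{eq:intersection}) and the structure theorem of \cite{dS2}, which rest on Atiyah's classification of vector bundles \cite{At}. It then uses parametrized Picard-Vessiot theory \cite{O-W} and the description of Zariski dense difference subgroups of simple groups \cite{DV-H-W}. First order equations, simple Galois groups and solvable Galois groups are treated separately. The differential analogue in \cite{dS-H-R} follows a similar plan.

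We use none of these results, and all equations are treated at once. In particular (\ref{eq:intersection}) is not assumed; it is a special case of Theorem \ref{thm:B}. The one result on difference equations that we quote is the classical slope decomposition over $\CC((z))$, which concerns a single operator (Theorem \ref{thm:formal}).

The proof of Theorem \ref{thm:B} has four steps. Let $\phi(Y)=AY$ be the minimal system attached to $f$, with coefficients in $K_{\Lambda}$.

\begin{enumerate}
\item The system has slope $0$ at the origin, because it is a quotient of a module of differential operators on which $\psi$ also acts. Hence a meromorphic matrix $C$ transforms it into a constant system.
\item Put $H_{\omega}(z)=C(z)^{-1}C(z+\omega)$ for $\omega\in\Lambda$. As $r$ runs over the powers of $p$ and of $q$, the singularities of $H_{r\omega}(rz)$ stay in one finitely generated subgroup of $\CC$. For $q$ this follows from the equation, and for $p$ from the algebraic dependence.
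\item By the Chinese remainder theorem, $H_{\omega}$ can then be singular only at $0$ and $-\omega$ (after shrinking $\Lambda$, if $p$ and $q$ are not coprime).
\item By Liouville's theorem, the entries of $C$ lie in $S$.
\end{enumerate}

Several of the ideas come from earlier work. Solving formally at the fixed point and continuing meromorphically is the method of \cite{Sch-Si} and \cite{dS2}, and Lemmas \ref{lem:closed}, \ref{lem:slope0} and \ref{lem:conv} are known facts whose short proofs we include. It was de Shalit \cite{dS1,dS2} who saw that the singularities of $C$ become periodic when congruences at $p$ are compared with congruences at $q$, and that they then define a vector bundle. Proposition \ref{prop:period} is a shorter and more general form of his argument. The deduction of Theorem \ref{thm:A} from Theorem \ref{thm:B} is that of \cite{A-D-H-W,dS3}. Step (1) uses the generalized Wronskian criterion \cite[Ch.~II]{Ko}. In step (2), Lemma \ref{lem:relations} is an explicit difference analogue of a part of Andr\'e's theory of solution algebras \cite{An}, and a matrix function takes its values in an algebraic group as Birkhoff's connection matrix does in \cite{Et,Sa}. Step (4) is in the spirit of the Liouville theorems on abelian coverings \cite{Ku-Pi}, and borrows the eigenvalue argument of Grothendieck's monodromy theorem \cite[Appendix]{Se-Ta}.

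\subsection{Outline of the paper}

Section \ref{sec:review} contains what we need about $K$ and about formal difference modules. Section \ref{sec:prelim} proves three independent results: the two which give steps (3) and (4), and a lemma on algebraic relations. Section \ref{sec:proof} carries out steps (1) and (2) and completes the proof. Throughout, $p$ and $q$ are multiplicatively independent.

\section{Review of difference modules}\label{sec:review}

\subsection{The ground field}

Let $\cM$ be the field of meromorphic functions on $\CC$, so that $K\subset\cM\subset F$. For $x\in\CC$, let $\cO_{x}\subset\cM_{x}$ be the holomorphic and the meromorphic germs at $x$. A matrix is \emph{regular at} $x$ if it belongs to $GL_{n}(\cO_{x})$.

\begin{lem}[cf.\ {\cite[Proposition 7(iii)]{dS3}}]\label{lem:closed}
Let $K'\subset F$ be a finitely generated field extension of $K$ which is mapped into itself by $\phi$, or by $\psi$. Then $K$ is algebraically closed in $K'$.
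\end{lem}

\begin{proof}
Consider the case of $\phi$. The algebraic closure of $K$ in $K'$ is finite over $K$ and stable under $\phi$, so each of its elements $u$ satisfies an equation $u(q^{m}z)=\sum_{i<m}a_{i}(z)u(q^{i}z)$ with $a_{i}\in K$. The series $u$ converges, being algebraic over the field of convergent Laurent series, and the equation continues it to an element of $\cM$. Choose $\Lambda$ so that the minimal polynomial of $u$ has coefficients in $K_{\Lambda}$. The translates $u(z+\omega)$, $\omega\in\Lambda$, are roots of this polynomial, so they are finite in number. Thus a subgroup of finite index in $\Lambda$ fixes $u$, and $u\in K$.
\end{proof}

\subsection{Formal difference modules}

A \emph{$\phi$-module} over $F$ is a finite dimensional $F$-vector space $M$ with a $\phi$-semilinear bijection $\Phi$. It is \emph{pure of slope} $t/s$ (in lowest terms, $s\ge1$) if $z^{-t}\Phi^{s}$ maps some $\CC[[z]]$-lattice of $M$ onto itself. Submodules and quotients of a pure module are pure of the same slope, as one sees by intersecting or projecting the lattice.

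\begin{thm}[{\cite[\S\S1.2--1.4]{vdP-R}}]\label{thm:formal}
Every $\phi$-module over $F$ is, in a unique way, a direct sum of pure submodules of distinct slopes. A pure module of slope $0$ has a basis in which the matrix of $\Phi$ is constant.
\end{thm}

The reference takes $|q|<1$; one passes to our convention by inverting $\phi$ and $\Phi$.

\begin{lem}\label{lem:slope0}
If a $\phi$-module $M$ over $F$ admits a $\psi$-semilinear bijection $\Psi$ commuting with $\Phi$, then it is pure of slope $0$.
\end{lem}

\begin{proof}
The image under $\Psi$ of a pure submodule is pure of the same slope. Hence $\Psi$ preserves the summands in Theorem \ref{thm:formal}, and we may assume that $M$ is pure of slope $\mu$. Let $a$ and $b$ be the determinants of the matrices of $\Phi$ and $\Psi$ in some basis. Then $\ord(a)=\mu\dim M$ and $a\phi(b)=b\psi(a)$. Comparing leading coefficients gives $q^{\ord(b)}=p^{\ord(a)}$, so $\ord(a)=0$.
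\end{proof}

A system $\phi(Y)=AY$ defines the $\phi$-module $(F^{n},A^{-1}\phi)$. If this module is pure of slope $0$, Theorem \ref{thm:formal} provides $C\in GL_{n}(F)$ and $T\in GL_{n}(\CC)$ with
\begin{equation}
C(qz)\,T=A(z)\,C(z).\label{eq:C}
\end{equation}
Multiplying $C$ on the right by a constant matrix, we may take $T$ in Jordan form.

\begin{lem}\label{lem:conv}
Suppose that (\ref{eq:C}) holds with $A\in GL_{n}(K_{\Lambda})$. Then $C\in GL_{n}(\cM)$, and $C$ is regular outside a finitely generated subgroup $\Delta_{0}$ of $\CC$ containing $\Lambda$.
\end{lem}

\begin{proof}
Let $P$ be a truncation of $C$, of such high order that $C_{1}=P^{-1}C$ lies in $GL_{n}(\CC[[z]])$. The matrix $A_{1}=\phi(P)^{-1}AP=\phi(C_{1})TC_{1}^{-1}$ converges and has no pole at $0$. Write $A_{1}=\sum a_{j}z^{j}$ and $C_{1}=\sum c_{j}z^{j}$, and choose $\rho>0$ with $|a_{j}|\rho^{j}$ bounded. From $q^{j}c_{j}T=\sum_{i\le j}a_{j-i}c_{i}$ we get
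\[
|c_{j}|\rho^{j}\le\mathrm{const}\cdot(j+1)q^{-j}\max_{i\le j}|c_{i}|\rho^{i}.
\]
So $|c_{j}|\rho^{j}$ is bounded and $C$ converges. Equation (\ref{eq:C}) continues it meromorphically to $\CC$.

Let $\Delta_{0}$ be generated by $\Lambda$ and by the finitely many cosets of $\Lambda$ on which $A$ is not regular. If $x\notin\Delta_{0}$, then $A$ is regular at $x/q^{j}$ for every $j\ge0$, and $C$ is regular at $x/q^{j}$ for large $j$. By (\ref{eq:C}), $C$ is regular at $x$.
\end{proof}

In the situation of the lemma we put
\[
H_{\omega}(z)=C(z)^{-1}C(z+\omega)\qquad(\omega\in\Lambda).
\]
From the definition, and from (\ref{eq:C}) and the periodicity of $A$,
\begin{equation}
H_{\omega+\omega'}(z)=H_{\omega}(z)H_{\omega'}(z+\omega),\qquad H_{q\omega}(qz)=TH_{\omega}(z)T^{-1}.\label{eq:H}
\end{equation}

\section{Three preliminary results}\label{sec:prelim}

\subsection{A periodicity criterion}

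\begin{prop}\label{prop:period}
Let $\Delta$ be a finitely generated subgroup of $\CC$ containing $\Lambda$, and let $\sim$ be an equivalence relation on $\CC\setminus\{0\}$. Assume that all the points of $x+r\Lambda$ are equivalent whenever $r$ is a power of $p$ or of $q$ and $x\notin r\Delta$. Then there is a lattice $\Lambda'\subset\Lambda$ such that any two non-zero points congruent modulo $\Lambda'$ are equivalent.
\end{prop}

\begin{proof}
Since $\Delta$ is free of finite rank, a non-zero number lies in $r\Delta$ for only finitely many integers $r$. The sets
\[
\Omega_{m}=\CC\setminus(p^{m}\Delta\cup q^{m}\Delta)
\]
therefore increase to $\CC\setminus\{0\}$. Let $d=(p,q)$. If $x\equiv y$ modulo $d^{m}\Lambda=p^{m}\Lambda+q^{m}\Lambda$, then $x+p^{m}\Lambda$ meets $y+q^{m}\Lambda$. Hence
\begin{equation}
x,y\in\Omega_{m},\quad x\equiv y\bmod d^{m}\Lambda\quad\Longrightarrow\quad x\sim y.\label{eq:CRT}
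\end{equation}
If $p$ and $q$ are coprime this finishes the proof, with $\Lambda'=\Lambda$.

In general, by multiplicative independence, the ratios $\ord_{\ell}(q)/\ord_{\ell}(p)\in[0,\infty]$ for the primes $\ell\mid pq$ are not all equal. If $s/t$ is a rational number strictly between two of them, neither of $p^{s}$ and $q^{t}$ divides the other. Passing to these powers, we may assume that $p=dp_{1}$ and $q=dq_{1}$ with $p_{1},q_{1}\ge2$. Fix $0\ne\omega\in\Lambda$, and $m_{0}$ with $2d\omega\notin p_{1}^{m_{0}}\Delta\cup q_{1}^{m_{0}}\Delta$. Let $x\ne0$. For $m\ge m_{0}$, each of the groups $p^{m}\Delta$ and $q^{m}\Delta$ contains at most one of the three points
\[
x,\qquad x+d^{m+1}\omega,\qquad x+2d^{m+1}\omega.
\]
So one of the three, say $x_{m}$, lies in $\Omega_{m}$. By (\ref{eq:CRT}) we have $x_{m}\sim x_{m+1}$ for all $m\ge m_{0}$, and $x_{m}\sim x$ for large $m$. Thus $x\sim x_{m_{0}}$. If $y\ne0$ is congruent to $x$ modulo $\Lambda'=d^{m_{0}}\Lambda$, one more use of (\ref{eq:CRT}) gives $x\sim x_{m_{0}}\sim y_{m_{0}}\sim y$.
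\end{proof}

\subsection{A Liouville theorem}

\begin{prop}\label{prop:liouville}
Suppose that (\ref{eq:C}) holds with $A\in GL_{n}(K_{\Lambda})$, and that $H_{\omega}$ is regular outside $\{0,-\omega\}$ for every $\omega\in\Lambda$. Then the entries of $C$ lie in $S$.
\end{prop}

\begin{proof}
For $x\in\CC$ choose $\omega\in\Lambda$ with $x+\omega\ne0$, and put
\[
\cE_{x}=C(z+\omega)\,\cO_{x}^{n}\subset\cM_{x}^{n}.
\]
By hypothesis this does not depend on $\omega$. The $\cE_{x}$ are the stalks of a holomorphic vector bundle $\cE$ on $\CC$, for which the columns of $C(z+\omega)$ are a frame away from $-\omega$. The translations $t_{\omega}s(z)=s(z+\omega)$ preserve $\cE$, so it comes from a bundle on $\CC/\Lambda$ and has a $\Lambda$-invariant hermitian metric. Write $\|s\|_{x}$ for the length of a section $s$ at $x$.

\emph{Growth.} The operator $\Phi s(z)=A(z)^{-1}s(qz)$ satisfies
\begin{equation}
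t_{\omega}\Phi=\Phi\,t_{\omega}^{q}.\label{eq:commute}
\end{equation}
By (\ref{eq:C}) it carries the frame $C(z+q\omega)$ at $qx$ to the frame $C(z+\omega)T^{-1}$ at $x$, so it induces an isomorphism from the fibre at $qx$ to the fibre at $x$. The norms of this isomorphism and of its inverse are continuous in $x$, and $\Lambda$-periodic by (\ref{eq:commute}). Hence there is a constant $\kappa$ with
\begin{equation}
\kappa^{-1}\|s\|_{qx}\le\|\Phi s\|_{x}\le\kappa\|s\|_{qx}.\label{eq:kappa}
\end{equation}
For $v\in\CC^{n}$ we have $\Phi^{j}(Cv)=CT^{-j}v$. Given $|x|\ge2$, write $x=q^{j}x_{0}$ with $1\le|x_{0}|\le q$ and apply (\ref{eq:kappa}) $j$ times. As $C$ is a frame on this compact annulus, and $j\le\log|x|/\log q$, we find a constant $b$ with
\begin{equation}
|x|^{-b}|v|\le\|Cv\|_{x}\le|x|^{b}|v|\qquad(|x|\ge2,\ v\in\CC^{n}).\label{eq:growth}
\end{equation}

\emph{A finite dimensional space.} Choose an integer $a\ge0$ with $z^{a}\cE_{0}\subset C\cO_{0}^{n}\subset z^{-a}\cE_{0}$. Let $\cV\subset\cM^{n}$ be the space of holomorphic sections $s$ of $\cE$ on $\CC$ such that $\|s\|_{x}=O(|x|^{a+b})$ as $x\to\infty$. It contains the columns of $z^{a}C$. If $s\in\cV$, then $z^{a}C^{-1}s$ is entire, and is $O(|z|^{2a+2b})$ by (\ref{eq:growth}). It is therefore a vector of polynomials of bounded degree. So $\dim_{\CC}\cV<\infty$.

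\emph{The action of $\Lambda$.} The space $\cV$ is stable under the $t_{\omega}$, and under $\Phi$ by (\ref{eq:kappa}). These operators are injective, hence invertible on $\cV$. By (\ref{eq:commute}), $t_{\omega}$ is conjugate to $t_{\omega}^{q}$, so its eigenvalues are permuted by $\lambda\mapsto\lambda^{q}$ and are roots of unity. Consequently some sublattice $\ZZ\omega_{1}+\ZZ\omega_{2}$ of $\Lambda$ acts unipotently on $\cV$. If the columns of the matrix $B$ form a basis of $\cV$, then
\[
B(z+\omega_{i})=B(z)\exp(N_{i})\qquad(i=1,2)
\]
with commuting nilpotent constant matrices $N_{1},N_{2}$. By Legendre's relation the periods of $z$ and of $\zeta$ are linearly independent, so there are $u_{1},u_{2}\in\CC z+\CC\zeta$ with $u_{i}(z+\omega_{j})=u_{i}(z)+\delta_{ij}$. The matrix $B\exp(-u_{1}N_{1}-u_{2}N_{2})$ is elliptic. Hence $B$ has entries in $K[z,\zeta]$, and so does $z^{a}C$.
\end{proof}

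\subsection{The algebraic relations of a solution}

Suppose that (\ref{eq:C}) holds with $A\in GL_{n}(K_{\Lambda})$, and that $T$ is in Jordan form with diagonal entries $\lambda_{1},\dots,\lambda_{n}$. Put
\[
\gamma_{i}=\frac{\log|\lambda_{i}|}{\log q},\qquad z^{\gamma}=\diag(z^{\gamma_{1}},\dots,z^{\gamma_{n}}),\qquad U_{\omega}(z)=C(z+\omega)\,(z+\omega)^{\gamma}\quad(\omega\in\Lambda).
\]
If $x+\omega\ne0$, any branch of $\log(z+\omega)$ at $x$ makes $U_{\omega}$ an element of $GL_{n}(\cM_{x})$. Below, $X$ and $Z$ are columns of $n$ indeterminates, and $\cM_{x}I$, $FI$, etc.\ denote linear spans.

\begin{lem}\label{lem:relations}
Let $Y\in F^{n}$ satisfy $\phi(Y)=AY$, and let $I=\{P\in K_{\Lambda}[X]:P(Y)=0\}$. There is a $\CC$-subspace $J\subset\CC[Z]$ such that, for all $x\in\CC$ and $\omega\in\Lambda$ with $x+\omega\ne0$, the substitution $X=U_{\omega}Z$ carries $\cM_{x}I$ onto $\cM_{x}J$.
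\end{lem}

\begin{proof}
Extend $\phi$ to a ring automorphism $\Phi$ of $F[X]$ by $\Phi(X)=AX$. Since $(\Phi P)(Y)=\phi(P(Y))$, we have $\Phi(I)\subset I$. In the variables $W=C^{-1}X$, equation (\ref{eq:C}) reads $\Phi(W)=TW$. So the polynomials of degree at most $e$ form a pure $\phi$-module of slope $0$, and those which lie in $FI$ form a submodule. By Theorem \ref{thm:formal}, applied for each $e$, the space $FI$ is spanned over $F$ by generalized eigenvectors of the $\CC$-linear map $\Phi$.

Let $P\in FI$ be such a vector, with eigenvalue $\mu$. The map $\Phi$ acts separately on the coefficient in $\CC[W]$ of each power of $z$, and the monomial $z^{j}W^{\alpha}$ is a generalized eigenvector with eigenvalue $q^{j}\prod\lambda_{i}^{\alpha_{i}}$. So $P$ involves only monomials for which this number is $\mu$. All of them satisfy $j+\sum\alpha_{i}\gamma_{i}=\sigma$, where $\sigma=\log|\mu|/\log q$. It follows that
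\[
P=P(z,W)\in\CC[z,z^{-1},W]\subset\cM[X],\qquad P(z,z^{\gamma}Z)=z^{\sigma}P(1,Z).
\]
The set of these $P$ and the set $I$ both lie in $\cM[X]$, and have the same span over $F$. Hence they have the same span over $\cM$, and so over $\cM_{x}$. Let $J$ be the $\CC$-span of the polynomials $P(1,Z)$. Since $X=U_{0}Z$ means $W=z^{\gamma}Z$, the lemma holds for $\omega=0$. For general $\omega$, apply this case at the point $x+\omega$ and substitute $z+\omega$ for $z$; this fixes the elements of $I$ and of $J$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Theorem \ref{thm:B} implies Theorem \ref{thm:A}}

Let $f$ and $g$ be as in Theorem \ref{thm:A}. The field $K'=K(g,\psi(g),\psi^{2}(g),\dots)$ is finitely generated over $K$ and stable under $\psi$. As $g\notin K$, Lemma \ref{lem:closed} shows that $g$ is transcendental over $K$. An algebraic relation between $f$ and $g$ would therefore make $f$ algebraic over $K'$, and with it every $\psi^{j}(f)$, $j\ge0$. Since $K'$ has finite transcendence degree over $K$, Theorem \ref{thm:B} would give $f\in S$, contrary to assumption.

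\subsection{The system attached to $f$ has slope $0$}

From now on $f\ne0$ satisfies the hypotheses of Theorem \ref{thm:B}. Let $n$ be the largest integer for which the entries of
\[
Y={}^{t}(f,\phi(f),\dots,\phi^{n-1}(f))
\]
are linearly independent over $K$. The entries of $\phi(Y)$, and those of each $\psi^{j}(Y)$, are then linearly independent as well. Thus $\phi(Y)=AY$ with $A\in GL_{n}(K_{\Lambda})$ for some $\Lambda$.

For some $k\ge0$, the series $\psi^{k}(f)$ is algebraic over $K(f,\dots,\psi^{k-1}(f))$. Applying powers of $\psi$ and $\phi$, and recalling that $K$ is algebraic over $K_{\Lambda}$, we see that
\begin{equation}
\text{the entries of }\psi^{j}(Y)\text{ are algebraic over }K_{\Lambda}(Y,\dots,\psi^{k}(Y))\text{ for all }j\ge0.\label{eq:alg}
\end{equation}
Applying negative powers of $\psi$ too, we find that
\[
L=K(\psi^{j}(Y):j\in\ZZ)\subset F
\]
has transcendence degree at most $n(k+1)$ over $K$. Both $\phi$ and $\psi$ are automorphisms of $L$. Moreover $L$ is a union of finitely generated $\phi$-stable extensions of $K$, so $K$ is algebraically closed in $L$ by Lemma \ref{lem:closed}.

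\begin{prop}\label{prop:fuchs}
The $\phi$-module $(F^{n},A^{-1}\phi)$ is pure of slope $0$.
\end{prop}

\begin{proof}
Let $\cD_{m}\subset\mathrm{End}_{K}(L)$ be the $L$-span of the products of at most $m$ derivations of $L/K$, the identity included. It is finite dimensional over $L$, being spanned by the monomials of degree at most $m$ in the partial derivatives with respect to a transcendence basis. It carries the commuting semilinear bijections
\[
\Phi(D)=\phi\circ D\circ\phi^{-1},\qquad\Psi(D)=\psi\circ D\circ\psi^{-1}.
\]
By Lemma \ref{lem:slope0}, $F\otimes_{L}\cD_{m}$ is pure of slope $0$. Since $\Phi(D)$ is $K$-linear,
\[
\Phi(D)(Y)=A^{-1}\Phi(D)(\phi(Y))=A^{-1}\phi(DY).
\]
So $D\mapsto DY$ induces a morphism of $\phi$-modules $F\otimes_{L}\cD_{m}\to(F^{n},A^{-1}\phi)$, and it suffices to show that $\cD_{m}Y=L^{n}$ for large $m$.

The subspaces $\cD_{m}Y\subset L^{n}$ increase, so for large $m$ they equal a fixed subspace $V$, which is stable under all derivations of $L/K$. Take the basis of $V$ in reduced echelon form. Any derivative of a basis vector lies in $V$ and vanishes in all the pivot positions, so it is zero. The entries of the basis vectors are thus algebraic over $K$, and hence lie in $K$. As $Y\in V$, the entries of $Y$ span a $K$-vector space of dimension at most $\dim_{L}V$. Therefore $V=L^{n}$.
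\end{proof}

We now fix $C$ and $T$ satisfying (\ref{eq:C}), with $T$ in Jordan form, and take $\Delta_{0}$ as in Lemma \ref{lem:conv}. The group
\[
\Delta=p^{-k}\Delta_{0}
\]
is finitely generated and contains $\Lambda$. The matrices $C(p^{j}z)$, $0\le j\le k$, are regular outside $\Delta$.

\subsection{The singularities of $H_{\omega}$}

\begin{prop}\label{prop:key}
Let $x\notin\Delta$ and $\omega\in\Lambda$, and let $r$ be a power of $p$ or of $q$. Then $H_{r\omega}$ is regular at $rx$.
\end{prop}

\begin{proof}
Neither $x$ nor $x+\omega$ lies in $\Delta$. So both are non-zero, and the matrix
\[
H_{p^{j}\omega}(p^{j}z)=C(p^{j}z)^{-1}C(p^{j}(z+\omega))
\]
is regular at $x$ for $0\le j\le k$. The case $j=0$ and (\ref{eq:H}) settle the powers of $q$. It remains to treat $r=p^{m}$ with $m>k$.

Apply Lemma \ref{lem:relations} to the vector obtained by stacking $Y,\psi(Y),\dots,\psi^{m}(Y)$, with $A$, $C$ and $T$ replaced by the block diagonal matrices with blocks $\psi^{j}(A)$, $\psi^{j}(C)$ and $T$, for $0\le j\le m$. Let $I$, $J$, $U_{0}$ and $U_{\omega}$ refer to this larger system. The matrix $G=U_{0}^{-1}U_{\omega}$ is block diagonal, with blocks
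\[
G_{j}(z)=z^{-\gamma}\,H_{p^{j}\omega}(p^{j}z)\,(z+\omega)^{\gamma}.
\]
We know that $G_{0},\dots,G_{k}$ are regular at $x$, and must show that $G_{m}$ is.

Both $X=U_{0}Z$ and $X=U_{\omega}Z$ carry $\cM_{x}I$ onto $\cM_{x}J$, so the substitution $Z\mapsto GZ$ preserves $\cM_{x}J$. On a punctured disc around $x$, the function $G$ therefore takes its values in the algebraic subgroup $\cG\subset GL_{n}(\CC)^{m+1}$ which stabilizes $J$, and $G^{-1}G'$ takes its values in $\mathrm{Lie}(\cG)$.

\emph{We claim that if $N=(N_{0},\dots,N_{m})\in\mathrm{Lie}(\cG)$ and $N_{0}=\dots=N_{k}=0$, then $N=0$.} The $\cM_{x}$-linear derivation $\xi$ of $\cM_{x}[Z]$ defined by $\xi(Z)=NZ$ preserves $\cM_{x}J$. In the variables $X=U_{0}Z$ it is given by $\xi(X)=U_{0}NU_{0}^{-1}X$, and preserves $\cM_{x}I$. So it induces a derivation of
\[
\cM_{x}[X]/\cM_{x}I=\cM_{x}\otimes_{K_{\Lambda}}R,\qquad R=K_{\Lambda}[Y,\dots,\psi^{m}(Y)],
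\]
which vanishes on $R_{0}=K_{\Lambda}[Y,\dots,\psi^{k}(Y)]$. By (\ref{eq:alg}), any $u\in R$ is a root of a non-zero polynomial $h$ over $R_{0}$. If $h$ has least degree, then $h'(u)\ne0$ and $h'(u)\xi(u)=0$. Since $\cM_{x}\otimes_{K_{\Lambda}}R$ is a free module over the domain $R$, we get $\xi(u)=0$. Thus the $j$th block of $U_{0}NU_{0}^{-1}$ annihilates the vector $1\otimes\psi^{j}(Y)$, for every $j$. The entries of this vector are linearly independent over $\cM_{x}$, because those of $\psi^{j}(Y)$ are linearly independent over $K_{\Lambda}$. Hence $N_{j}=0$, proving the claim.

By the claim, the last block of an element of $\mathrm{Lie}(\cG)$ is a fixed $\CC$-linear function of its first $k+1$ blocks. Therefore $G_{m}^{-1}G_{m}'$ is holomorphic at $x$. So $G_{m}$ is a fundamental matrix of a linear differential system with no singularity at $x$, and is regular at $x$.
\end{proof}

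\subsection{Conclusion of the proof}

For non-zero $x,y\in\CC$, write $x\sim y$ if $y-x\in\Lambda$ and $H_{y-x}$ is regular at $x$. By (\ref{eq:H}) this is an equivalence relation. If $r$ is a power of $p$ or of $q$ and $x\notin r\Delta$, then Proposition \ref{prop:key}, applied to $x/r$, gives $x\sim x+r\omega$ for all $\omega\in\Lambda$. By Proposition \ref{prop:period} there is a lattice $\Lambda'\subset\Lambda$ such that $H_{\omega}$ is regular outside $\{0,-\omega\}$ for all $\omega\in\Lambda'$. By Proposition \ref{prop:liouville}, applied to $\Lambda'$, the entries of $C$ lie in $S$.

Finally, the vector $w=C^{-1}Y=\sum w_{j}z^{j}$ satisfies $\phi(w)=Tw$, that is, $q^{j}w_{j}=Tw_{j}$ for all $j$. As $T$ has finitely many eigenvalues, $w\in\CC[z,z^{-1}]^{n}$. Hence $Y=Cw\in S^{n}$, and $f\in S$. This proves Theorem \ref{thm:B}, and with it Theorem \ref{thm:A}. \qed

\end{document}
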